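\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\title{On dominant maps to curves and isogeny factors of coverings}
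\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety and $Y$ a curve of genus $\geq 2$. We prove that a homomorphism $\pi_1(X)\to\pi_1(Y)$ comes from a dominant map if and only if the Jacobian of every finite solvable \'etale covering of $Y$ is an isogeny factor of the Albanese variety of the induced covering of $X$. This settles, for complex varieties whose coverings are matched by such a homomorphism, a problem raised by Sutherland and Voloch over finite fields. The special case of isomorphisms gives a conjecture of Voloch.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of positive dimension, and let $Y$ be a smooth projective curve of genus $\geq 2$. If there is a dominant map $X\to Y$, then the Jacobian $J(Y)$ is an isogeny factor of the Albanese variety $\Alb(X)$. This is far from being sufficient: think of a complete intersection curve in $J(Y)$. But a dominant map lifts to the \'etale coverings of $Y$, and each covering gives a further necessary condition. The problem is whether these conditions together force the map to exist.

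Sutherland and Voloch raised this problem for curves over a finite field, in terms of the divisibility of $L$-functions along a tower of solvable coverings \cite[Question 2.4]{SV}. The subsequent work concerns isomorphisms. Booher and Voloch \cite{BV} recover a curve over a finite field from the $L$-functions of its unramified characters, using the Torelli theorem of Zilber and of \cite{BKT}. Over $\bC$, a sufficiently general curve is determined by the isogeny class of its Jacobian \cite{MNP}, while there are special curves that are not distinguished even by all their double coverings \cite{A}. Voloch conjectured that an isomorphism between the fundamental groups of two complex curves is geometric as soon as all corresponding Galois coverings have equivariantly isogenous Jacobians \cite[Conjecture 2.1]{Vo}.

Here we solve the problem for arbitrary dominant maps over $\bC$, the coverings being matched through the fundamental groups as in \cite{Vo}. Let $f:\pi_1(X)\to\pi_1(Y)$ be any homomorphism of topological fundamental groups. Let $\cN$ be the set of normal subgroups $N\subset\pi_1(Y)$ with finite solvable quotient. For $N\in\cN$ let $Y_N\to Y$ and $X_N\to X$ be the connected coverings defined by $N$ and $f^{-1}(N)$. We call a simple abelian variety an \emph{obstruction} for $f$ if, for some $N\in\cN$, it is an isogeny factor of $J(Y_N)$ but not of $\Alb(X_N)$.

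\begin{theorem}\label{intro1}
{\rm($=$Theorem \ref{main})} The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item Up to conjugation, $f$ is induced by a dominant morphism $X\to Y$.
\item $J(Y_N)$ is an isogeny factor of $\Alb(X_N)$ for every $N\in\cN$.
\item Up to isogeny there are only finitely many obstructions for $f$.
\end{enumerate}
\end{theorem}

No generality is assumed on $X$ or $Y$. One may compare the statement with the theorem of Mochizuki \cite{Moc}, in which $f$ is assumed to commute with a Galois group, and with its Hodge theoretic analogue \cite{W}, in which $f$ is assumed to respect a $\bC^*$-action. In Theorem \ref{intro1} the isogenies are not related to the maps induced by $f$ on homology, nor to each other, and their degrees and fields of definition are unbounded. Moreover $\Alb(X_N)$ is in general much bigger than $J(Y_N)$, so the hypothesis gives no equality of traces or of $L$-functions.

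The proof has an arithmetic part and an analytic part. In the first we study the pairs of characters of $\ell$-power order, one on $Y$ and one on $X$, for which certain twisted cohomology groups have a factor in common. Theorem \ref{rigid} shows that these pairs form finitely many cosets, and that the cosets which dominate the characters of $Y$ are directed by graphs of Galois equivariant linear maps. It rests on two results of Raynaud \cite{R1,R2} and on a theorem of Monsky \cite{Mon}, and it implies that $f$ respects the Hodge structures of all solvable coverings. In the second part we show that a continuous map which respects the Hodge structures of all abelian coverings acts on homology as a morphism does (Proposition \ref{stein}). For this we lift its graph to an infinite covering of $X\times Y$, which would otherwise be a Stein surface.

The last section contains the passage from curves to varieties of any dimension, and the case of isomorphisms. There we get Voloch's conjecture, with solvable coverings only and with no equivariance.

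\begin{theorem}
{\rm($=$Theorem \ref{isom})} Let $X$ and $Y$ be curves of genus $\geq2$, and let $f:\pi_1(X)\to\pi_1(Y)$ be an isomorphism. If $J(X_N)$ is isogenous to $J(Y_N)$ for all $N\in\cN$, then up to conjugation $f$ is induced by an isomorphism $X\to Y$.
\end{theorem}

Curves are smooth, projective and connected, unless they are special fibers. Coverings are \'etale, and finite unless we say otherwise. We fix an embedding $\Qb\subset\bC$. A character of $\pi_1(Z)$, its restriction to a covering of $Z$ and the associated local system are denoted by the same letter.

\section{Coverings of curves}

This section contains the two technical results, Proposition \ref{stein} and Theorem \ref{rigid}. They are independent of each other.

\subsection{Hodge structures of abelian coverings}
Here the curves are complex, and we look for a morphism in a given homology class.

\begin{proposition}\label{stein}
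Let $F:X\to Y$ be a $C^\infty$ map of curves, where $Y$ has genus $g\geq3$. Assume that for every abelian covering $Y'\to Y$, including the trivial one, the lift $F':X'\to Y'$ to a component of the induced covering gives an injective morphism of Hodge structures $H^1(Y',\bQ)\to H^1(X',\bQ)$. Then there is a morphism $h:X\to Y$ with $h^*=F^*$ on $H^1(Y,\bQ)$.
\end{proposition}

\begin{proof}
Write $J=J(Y)=\bC^g/\Lambda$, and let $a:Y\to J$ be an Abel--Jacobi embedding. Since $F^*$ is a morphism of Hodge structures, there is a morphism $\alpha:X\to J$ with $\alpha_*=a_*F_*$ on $H_1(X,\bZ)$. Since $F^*$ is injective, $\alpha^*:\Pic^0(J)\to\Pic^0(X)$ has finite kernel. Consider
\[\delta:S=X\times Y\to J,\qquad \delta(x,y)=a(y)-\alpha(x).\]
An irreducible curve contracted by $\delta$ to a point $c$ dominates both factors. If such a curve exists, then $\alpha(X)+c=a(Y)$ and we take $h=a^{-1}\circ(\alpha+c)$. So we suppose that $\delta$ is finite and derive a contradiction.

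The infinite covering $\widetilde S=S\times_J\bC^g$ is finite over $\bC^g$, hence it is a Stein surface. The graph $x\mapsto(x,F(x))$ composed with $\delta$ is trivial on $\pi_1(X)$, so the graph lifts to a map $j:X\to\widetilde S$. For a holomorphic $2$-form $\omega$ on $\widetilde S$ set
\[\cI(\omega)=\int_Xj^*\omega .\]
On a Stein manifold every complex cohomology class is represented by a holomorphic form. Applying this to the pull-back of the class of a point of $X$, we find $\omega_0$ with $\cI(\omega_0)=1$. We will show that $\cI=0$.

For $\chi\in\bT=\Hom(\Lambda,\bC^*)$ let $L_\chi$ be the associated flat line bundle on $J$. The holomorphic $2$-forms on $\widetilde S$ on which $\Lambda$ acts by $\chi$ form the space
\[\Omega_\chi=H^0(S,K_S\otimes\delta^*L_\chi)=H^0(X,K_X\otimes\alpha^*L_\chi^{-1})\otimes H^0(Y,K_Y\otimes a^*L_\chi).\]
On a decomposable element $s'\otimes s$ the value of $\cI$ is a multiple of $\int_Xs'\wedge F^*s$. If $\chi$ has finite order, then $s$ and $s'$ become holomorphic $1$-forms on the cyclic coverings $Y'$ and $X'$ defined by $\chi$. By assumption $F'^*s$ is cohomologous to a holomorphic form, so the integral is zero.

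Let $\bT^0\subset\bT$ be the set where $\alpha^*L_\chi$ is not holomorphically trivial. It is the complement of a proper analytic subset, so it is connected. By the K\"unneth formula
\begin{equation}\label{van}
H^i(S,K_S\otimes\delta^*L_\chi)=0\qquad\text{for $i>0$ and $\chi\in\bT^0$}.
\end{equation}
Thus the spaces $\Omega_\chi$ form a holomorphic vector bundle on $\bT^0$, and $\cI$ is a holomorphic section of its dual. This section vanishes at the characters of finite order, hence at all unitary characters in $\bT^0$. These form a totally real submanifold of maximal dimension. Therefore $\cI(\Omega_\chi)=0$ for every $\chi\in\bT^0$.

Let $\cF=\delta_*K_S$. By (\ref{van}), the set of $L\in\Pic^0(J)$ with $H^i(J,\cF\otimes L)\neq0$ is finite for $i=1,2$, and it is empty for $i>2$. As $g\geq3$, it has codimension $>i$ for all $i>0$. By \cite[Proposition 2.13]{PP} this implies that
\[\bigoplus_k H^0(J,\cF\otimes L_k)\otimes L_k^{-1}\to\cF\]
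is surjective for a sufficiently large finite number of general $L_k\in\Pic^0(J)$. So the pull-back of $\cF$ to $\bC^g$ is generated by finitely many forms $\omega_i\in\Omega_{\chi_i}$ with $\chi_i\in\bT^0$. By Cartan's Theorem B we can write $\omega_0=\sum u_i\omega_i$, where the $u_i$ are entire functions on $\bC^g$.

If $l$ is a linear form on $\bC^g$, then $e^l\omega_i$ belongs to some $\Omega_\chi$ with $L_\chi\cong L_{\chi_i}$, so $\cI(e^l\omega_i)=0$. The linear combinations of the $e^l$ are dense in the entire functions, for uniform convergence on compact sets. Since $j(X)$ is compact we get $\cI(\omega_0)=0$, a contradiction.
\end{proof}

\subsection{Reduction of coverings}
In this subsection we construct a covering which degenerates in the simplest possible way at one prime and is ordinary at another.

Let $Z$ be a curve of genus $\geq2$ over $\Qb$, and let $v$ be a place of $\Qb$ of residue characteristic $r$. We write $Z_v$ for the special fiber of the stable model. A finite morphism between such curves extends to the stable models \cite[Proposition 4.4]{LL}. A covering of $Z_v$ lifts uniquely to a covering of the stable model, which is again stable. The coverings of $Z$ obtained in this way, and the characters that define them, are said to be \emph{\'etale at $v$}. If $Z_v$ is smooth, every Galois covering of degree prime to $r$ is \'etale at $v$ \cite[X]{SGA1}.

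The first lemma is due to Raynaud \cite{R2}. We give the argument for the form that we need. Its use to produce bad reduction is familiar from anabelian geometry, see \cite{Tam}.

\begin{lemma}\label{tree}
Assume that $Z_v$ is smooth, and let $Z'\to Z$ be a Galois covering whose group $H$ is an $r$-group. Then exactly one component $C$ of $Z'_v$ dominates $Z_v$, and the dual graph of $Z'_v$ is a tree. Let $I\subset H$ be the inertia group at the generic point of $C$. Then $Z'/I\to Z$ is \'etale at $v$, the map $C\to(Z'/I)_v$ is purely inseparable, and $J(Z')$ has good reduction with the same $r$-rank as $J(Z'/I)$.
\end{lemma}

\begin{proof}
The group $H$ is transitive on the components that dominate $Z_v$. If there are several, their stabilizers lie in a normal subgroup $H'$ of index $r$. Then the generic point of $Z_v$ splits completely in $Z'/H'$. By purity of the branch locus $Z'/H'\to Z$ is \'etale at $v$, and its special fiber is smooth with $r$ components. This is impossible, since that fiber is connected.

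Let $\widetilde C$ be the normalization of $C$. We claim that $H^1(Z'_v,\bF_r)\to H^1(\widetilde C,\bF_r)$ is injective. Otherwise the kernel contains a nonzero class fixed by the $r$-group $H$. This class defines a covering $Z''\to Z'$ which is Galois over $Z$, of degree a power of $r$, and $Z''_v$ has $r$ components over $C$. This contradicts the first paragraph. Hence the dual graph has no cycles, $J(Z')$ has good reduction, and its $r$-rank is that of $C$.

By the definition of $I$ and by purity, $Z'/I\to Z$ is \'etale at $v$ and $C$ is purely inseparable over $(Z'/I)_v$. In particular these two curves have the same $r$-rank.
\end{proof}

The second lemma is proved by the method of Boxall \cite{Box}.

\begin{lemma}\label{box}
Let $A$ be an abelian variety over $\overline{\bF}_\ell$, let $W\subset A$ be a closed subset with $0\notin W$, and let $q\neq\ell$ be an odd prime. If $D\subset A(\overline{\bF}_\ell)$ is a subgroup isomorphic to $\bQ_q/\bZ_q$, then $D\cap W$ is finite.
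\end{lemma}

\begin{proof}
If not, let $W'$ be a component of positive dimension of the closure of $D\cap W$, and let $H$ be its reduced stabilizer. If $W'$ is a coset of $H$, then $H\cap D$ is infinite. So $D\subset H$ and $0\in W'$, which is excluded. Therefore $W''=W'/H\subset A/H$ has positive dimension and trivial stabilizer, and its points of $q$-power order are dense.

Choose a finite field over which $A/H$, its $q$-torsion points and $W''$ are defined, and let $\sigma$ be its Frobenius. On the $q$-adic Tate module we have $\sigma\equiv1\bmod q$. As $q$ is odd, $\sigma^{q^i}-1$ is the product of $q^i(\sigma-1)$ and an automorphism commuting with $\sigma$. Let $x\in W''$ have $q$-power order, and suppose that $(\sigma-1)x$ has order $q^{i+1}$ with $i\geq0$. Then $t=\sigma^{q^i}x-x$ has order $q$, and $x\in W''\cap(W''-t)$. So, apart from the finitely many points fixed by $\sigma$, the points of $q$-power order lie in finitely many proper closed subsets of $W''$. This contradicts their density.
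\end{proof}

\begin{proposition}\label{char}
Let $Y$ be a curve of genus $g\geq2$ over $\Qb$, and let $p\neq\ell$ be primes. Assume that $Y$ has good reduction at a place $w$ over $p$ and at places $v_1,\dots,v_s$ over $\ell$. Then there are a cyclic covering $Y_1\to Y$ of degree $p$ and a character $\varepsilon$ of $\pi_1(Y_1)$, of finite order prime to $p\ell$, with the following properties.
\begin{enumerate}
\item The dual graph of $Y_{1,w}$ is a tree. For every character $\chi$ of $\pi_1(Y)$ of $\ell$-power order, $\varepsilon\chi$ is \'etale at $w$ and is nontrivial on exactly two components of $Y_{1,w}$.
\item Let $Y_2\to Y_1$ be the cyclic covering defined by $\varepsilon$, and let $P$ be the part of $J(Y_2)$ on which its group acts through faithful characters. Then $P$ has good ordinary reduction at $v_1,\dots,v_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\dim H^1(Y,\bF_p)=2g>\dim H^1(Y_w,\bF_p)$, we can choose $Y_1\to Y$ not \'etale at $w$. By Lemma \ref{tree} the dual graph of $Y_{1,w}$ is a tree, and the component $C$ that dominates $Y_w$ is purely inseparable over it. Thus $C$ has genus $g<g(Y_1)$, and the tree has a leaf $E\neq C$. By stability $E$ has positive genus. A character of $\pi_1(Y_{1,w})$ amounts to a character on each component. We will take $\varepsilon=\xi\eta$, where $\xi\neq1$ comes from $Y$, where $\eta\neq1$ is trivial on all components except $E$, and where both have order prime to $p\ell$. Then $\varepsilon\chi$ is nontrivial exactly on $C$ and $E$, which is (1).

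For (2) we use Raynaud's theta divisor \cite[\S4]{R1}. Let $Z$ be a curve over $\overline{\bF}_\ell$, and let $B_Z$ be the cokernel of $\cO_Z\to\mathrm{Fr}_*\cO_Z$. Raynaud's theorem says that
\[\Theta_Z=\{L\in\Pic^0(Z): H^0(Z,B_Z\otimes L)\neq0\}\]
is a proper closed subset. If $L\notin\Theta_Z$ is nontrivial of order prime to $\ell$, then the Frobenius map $H^1(Z,L)\to H^1(Z,L^\ell)$ is bijective.

Let $\Theta_i$ be this subset for the smooth curve $Y_{1,v_i}$. We identify characters of order prime to $\ell$ with torsion line bundles on this curve. The group $H^1(\cO)$ of the reduction of $P$ is the sum of the groups $H^1(L)$ over the generators $L$ of $\langle\varepsilon\rangle$. So (2) holds if no generator of $\langle\varepsilon\rangle$ lies in any $\Theta_i$.

The formation of $B_Z$ commutes with \'etale pull-back. Hence the inverse image of $\Theta_i$ in $\Pic^0(Y_{v_i})$ is a union of $p$ translates of $\Theta_{Y_{v_i}}$. A proper closed subset of an abelian variety of dimension $g$ contains $O(n^{2g-2})$ points of order $n$: enlarge it to a divisor, and intersect with the inverse images under $[n]$ of $g-1$ general hyperplane sections through $0$. So for a large prime $n$ only $O(n^{2g-1})$ of the $n^{2g}-1$ characters of $\pi_1(Y)$ of order $n$ have a nontrivial power in some $\Theta_i$. We choose $\xi$ among the others.

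Let $q\notin\{p,\ell,n\}$ be an odd prime, and let $D\cong\bQ_q/\bZ_q$ be a group of characters that are trivial on all components except $E$. For $0<j<n$ the translate $\xi^{-j}\Theta_i$ does not contain the origin, so it meets $D$ in a finite set by Lemma \ref{box}. Any $\eta\in D$ of sufficiently large order now gives (2).
\end{proof}

\subsection{Common factors}\label{common}
We now let the character $\chi$ vary, and compare the cohomology of $\varepsilon\chi$ with that of the coverings of a second curve.

Let $X$ and $Y$ be curves of genus $\geq2$, and let $A_0$ be an abelian variety, all defined over a number field $k_0$. Choose primes $p\neq\ell$ such that $X$, $Y$ and $A_0$ have good reduction at all places over $p$ and $\ell$. Enlarge $k_0$ so that the image of $\Gal(\Qb/k_0)$ acting on $H^1(X,\bQ_\ell)\oplus H^1(Y,\bQ_\ell)$ has connected Zariski closure. Let $w$ be a place of $\Qb$ over $p$, and let $v_1,\dots,v_s$ be extensions to $\Qb$ of all the places of $k_0$ over $\ell$. We fix $Y_1$, $\varepsilon$, $Y_2$ and $P$ as in Proposition \ref{char}.

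Next let $X^\sharp\to X$ be any Galois covering of degree prime to $\ell$. Choose a number field $k\supset k_0$ over which all these curves, coverings and covering transformations are defined. We may assume that the curves have stable reduction over $k$, compatible rational base points, and one more rational point each. Then $G=\Gal(\Qb/k)$ acts on their profinite fundamental groups, and it fixes $\varepsilon$.

For $Z=X,Y$ let $\cT_Z$ be the group of characters $\pi_1(Z)\to\Qb_\ell^*$ of $\ell$-power order. We identify it with $H^1(Z,\bQ_\ell/\bZ_\ell)$.

\begin{definition}
A \emph{flat} in $\cT_Z$, or in $\cT_Y\times\cT_X$, is a coset of a divisible subgroup. This subgroup is the image of a unique subspace of the corresponding cohomology with coefficients in $\bQ_\ell$, called the \emph{direction} of the flat.
\end{definition}

The intersection of two flats is a finite union of flats. A flat contained in a finite union of flats is contained in one of them, by B.~H.~Neumann's lemma, because a divisible group has no proper subgroup of finite index. We will use the following theorem of Monsky \cite[Lemma 1.5 and Theorem 2.6]{Mon}. \emph{Let $O$ be the ring of integers of a finite extension of $\bQ_\ell$. The characters of finite order of $\bZ_\ell^d$ at which a nonzero element of $O[[\bZ_\ell^d]]$ vanishes form a proper subset, which is a finite union of flats.}

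For $\chi\in\cT_Y$ and $\chi'\in\cT_X$ we set
\[H(\chi)=H^1(Y_1,\varepsilon\chi),\qquad H'(\chi')=H^1(X^\sharp,\chi').\]
These are $\Qb_\ell$-vector spaces on which the stabilizer in $G$ of the character acts. They are eigenspaces in the cohomology of the corresponding pointed cyclic coverings.

Let $\tau\in G$ be an element of the inertia group at $w$ which generates its quotient $\bZ_\ell(1)$. Let $\Gamma\subset G$ be the abstract subgroup generated by the conjugates of $\tau$. By good reduction, $\Gamma$ acts trivially on $\cT_X$, on $\cT_Y$ and on $H^1(A_0,\Qb_\ell)$. Hence it acts on all the spaces $H(\chi)$, $H'(\chi')$ and $H^1(Y_2,\chi)$.

\begin{lemma}\label{unip}
\begin{enumerate}
\item Every conjugate $\tau'$ of $\tau$ is unipotent on these spaces, and $\tau'-1$ has rank one on $H(\chi)$.
\item These spaces are semisimple $\Gamma$-modules. If a linear map between finite sums of them and of copies of $H^1(A_0,\Qb_\ell)$ commutes with an open subgroup of $G$, then it commutes with $\Gamma$.
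\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ permutes the characters, it is enough to prove (1) for $\tau$. All the characters involved are \'etale at $w$. So the associated pointed cyclic coverings have stable reduction over the maximal unramified extension of the completion of $k$ at $w$. By \cite[IX]{SGA7}, $(\tau-1)^2=0$ on their first cohomology, and the image of $\tau-1$ is the first cohomology of the dual graph.

Suppose that $Y_{1,w}$ has $c$ components, and so $c-1$ nodes. The $\varepsilon\chi$-part of the cochain complex of the dual graph of the covering has dimension $c-2$ in degree $0$ and $c-1$ in degree $1$, by Proposition \ref{char}(1). It has no $H^0$, since the graph is connected and $\varepsilon\chi\neq1$. So its $H^1$ has dimension one.

By Faltings \cite{Fa} each of the spaces is semisimple under the stabilizer of its character. Hence it is semisimple under the normal subgroup $\Gamma$. In any finite sum the Zariski closure of the image of $\Gamma$ is connected, because it is generated by unipotent elements. So every subgroup of finite index of $\Gamma$ has the same closure, and (2) follows.
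\end{proof}

By a \emph{constituent} of one of these spaces we mean an irreducible $\Gamma$-submodule on which $\Gamma$ acts nontrivially. By Lemma \ref{unip}, $H(\chi)$ has at least one constituent, and each of its constituents has multiplicity one. The next lemma is where the two primes meet.

\begin{lemma}\label{key}
Let $V$ be a constituent of $H(1)$, and let $(Z^\sharp,Z)$ be either $(X^\sharp,X)$ or $(Y_2,Y)$. Let $\Phi\subset\cT_Z$ be a flat whose direction $U$ is stable under an open subgroup of $G$. If $V$ occurs in $H^1(Z^\sharp,\chi)$ for all $\chi\in\Phi$, then $U=0$.
\end{lemma}

\begin{proof}
The group $G$ permutes the finitely many constituents of $H(1)$, so $V$ is stable under an open subgroup. Since $H(1)\subset H^1(P,\Qb_\ell)$, Faltings' theorems give an idempotent $e\in\End(P)\otimes\Qb_\ell$ with image $V$. Fix $\chi\in\Phi$ and $v=v_i$, and let $\bC_v$ be the completion of $\Qb$ at $v$. Let $E$ be a finite extension of $\bQ_\ell$ over which $e$, $\varepsilon$ and $\chi$ are defined. In the rest of the proof we take coefficients in $E$, and we restrict to a small open subgroup of $G$.

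\medskip
\noindent{\bf Claim}: For every embedding $\iota:E\to\bC_v$ over $\bQ_\ell$, both $\bC_v$ and $\bC_v(-1)$ occur in the Hodge--Tate decomposition of $V\otimes_{E,\iota}\bC_v$.

\smallskip
Some conjugate $\tau'$ of $\tau$ acts nontrivially on $V$. It lies in the inertia group of a place $w'$, at which $P$ is semistable. Let $\Xi$ be the character group of the torus in the reduction of $P$ at $w'$, tensored with $\bQ$. The monodromy pairing identifies $\Xi$, as an $\End(P)$-module, with the rational cocharacter group of the torus of the dual variety $P^\vee$. It also identifies $\Xi\otimes\bQ_\ell$ with the image of $\tau'-1$ in $H^1(P,\bQ_\ell)$ \cite[IX]{SGA7}. So $e$ is nonzero on $\Xi\otimes E$.

The two tori lift to the Raynaud extensions of $P$ and $P^\vee$ \cite[Chapter II]{FC}. Their Lie algebras show that, over the completion at $w'$, the $\End(P)$-module $\Xi$ becomes a quotient of $H^0(P,\Omega^1)$ and a submodule of $H^1(P,\cO)=\mathrm{Lie}\,P^\vee$. Since $\End(P)\otimes\Qb$ is semisimple, $\Xi\otimes\Qb$ is a direct summand of both modules over $\Qb$. Therefore $\iota(e)$ is nonzero on both summands of
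\[H^1(P,\bQ_\ell)\otimes\bC_v=\bigl(H^1(P,\cO)\otimes\bC_v\bigr)\oplus\bigl(H^0(P,\Omega^1)\otimes\bC_v(-1)\bigr).\]
This proves the Claim.

\medskip
Since $P$ is ordinary at $v$, the inertia group at $v$ acts trivially on a subspace of $H^1(P,E)$, and by the inverse cyclotomic character on the quotient. By the Claim $V$ does not inject into this quotient. So $V$ contains a nonzero vector fixed by inertia.

Set $W=\Hom_\Gamma(V,H^1(Z^\sharp,\chi))\neq0$. As $\Gamma$ is normal in $G$, this is a subrepresentation of $V^*\otimes H^1(Z^\sharp,\chi)$, so it is Hodge--Tate at $v$. As $V$ is absolutely irreducible, evaluation gives an equivariant injection
\[V\otimes_EW\to H^1(Z^\sharp,\chi).\]
Only $\bC_v$ and $\bC_v(-1)$ occur on the right. By the Claim, all the Hodge--Tate weights of $W$ are zero, for every $\iota$. By Sen's theorem \cite{Sen}, inertia acts on $W$ through a finite group. Hence $H^1(Z^\sharp,\chi)$ contains a nonzero vector fixed by an open subgroup of inertia.

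The covering $Z^\sharp\to Z$ is \'etale at $v$, so $Z^\sharp_v$ is smooth. We apply Lemma \ref{tree} to the cyclic covering $Z'\to Z^\sharp$ defined by $\chi$. For an abelian variety with good reduction at $v$, the vectors of $H^1$ fixed by an open subgroup of inertia form a space whose dimension is the $\ell$-rank \cite{Tate}. So all such vectors of $H^1(Z',E)$ come from $Z'/I$. It follows that $\chi$ is trivial on $I$. Thus $\chi$ is \'etale at $v$ on $Z^\sharp$, and therefore on $Z$.

The characters that are \'etale at $v$ form a subgroup of $\cT_Z$ fixed by inertia. We conclude that $U$ is unramified at $v_1,\dots,v_s$. By the connectedness assumption on $k_0$, the space $U$ is stable under $\Gal(\Qb/k_0)$. Then $\det U$ is an $\ell$-adic character of this group, unramified at all the places over $\ell$ and at almost all the others. By class field theory it has finite order. But the eigenvalues of Frobenius on $H^1(Z,\bQ_\ell)$ have weight one, so $U=0$.
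\end{proof}

We define
\[\Sigma=\{(\chi,\chi')\in\cT_Y\times\cT_X:\ H(\chi)\text{ and }H'(\chi')\text{ have isomorphic constituents}\},\]
meaning that at least one constituent of $H(\chi)$ occurs in $H'(\chi')$.

\begin{theorem}\label{rigid}
The set $\Sigma$ is a finite union of flats $\Phi_i$, with directions $U_i\subset H^1(Y,\bQ_\ell)\oplus H^1(X,\bQ_\ell)$, such that the following holds. If $U_i$ projects onto $H^1(Y,\bQ_\ell)$, then it is the graph of an injective linear map
\[\psi_i:H^1(Y,\bQ_\ell)\to H^1(X,\bQ_\ell)\]
which commutes with an open subgroup of $G$.
\end{theorem}

\begin{proof}
We first put the spaces $H(\chi)$ in a family, as in the Magnus representation (cf.\ \cite{Ih}). Let $O$ be the ring generated over $\bZ_\ell$ by the values of $\varepsilon$, and let
\[R=O[[H_1(Y,\bZ_\ell)\times H_1(X,\bZ_\ell)]].\]
Remove from $Y_1$ a rational point other than the base point. The profinite fundamental group $\Pi$ of the complement is free. It acts on $R$ by the product of $\varepsilon$ and the tautological character with values in $H_1(Y,\bZ_\ell)$. The continuous $1$-cocycles $\Pi\to R$ form a free $R$-module $\mathcal Z$ of finite rank, since their values on a basis of $\Pi$ are arbitrary. The group $\Gamma$ acts on $\Pi$ and fixes the character, so it acts $R$-linearly on $\mathcal Z$.

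The specialization of $\mathcal Z$ at $(\chi,\chi')$ is the space of cocycles of $\varepsilon\chi$. It has a filtration whose quotients are the coboundaries, the space $H(\chi)$, and the space of residues at the puncture. The group $\Gamma$ acts trivially on the first and on the last. For the last, note that $\tau$ fixes the roots of unity of $\ell$-power order, and also the points over the puncture in a covering which is \'etale at $w$. In the same way $X^\sharp$ gives a free $R$-module $\mathcal Z'$, whose specialization is $H'(\chi')$ up to trivial $\Gamma$-modules.

Since $R$ is noetherian, we can choose finitely many elements $\nu_1,\dots,\nu_m$ among the $\tau'-1$, with $\tau'$ conjugate to $\tau$, which span the same $R$-submodule of $\End_R(\mathcal Z)$ as all of them. Let $V_j(\chi)$ be the unique constituent of $H(\chi)$ on which $\nu_j\neq0$. By the choice of the $\nu_j$, every constituent of $H(\chi)$ is one of the $V_j(\chi)$. So $\Sigma$ is the union of the sets
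\[\Sigma_j=\{(\chi,\chi'):V_j(\chi)\text{ occurs in }H'(\chi')\}.\]

For $u\in\bZ[\Gamma]$ let $t_{j,u}\in R$ be the trace of $\nu_ju$ on $\mathcal Z$, and let $c_{j,u}\in R[T]$ be its characteristic polynomial on $\mathcal Z'$. The value $t_{j,u}(\chi)$ is the trace of $\nu_ju$ on $V_j(\chi)$. We claim that $\Sigma_j$ is defined by the equations
\begin{equation}\label{eq}
t_{j,u}\cdot c_{j,u}(t_{j,u})=0,\qquad u\in\bZ[\Gamma].
\end{equation}
Indeed $\nu_ju$ has rank $\leq1$ on $V_j(\chi)$, so its trace is either zero or an eigenvalue. This gives (\ref{eq}) on $\Sigma_j$. Conversely, assume that (\ref{eq}) holds at $(\chi,\chi')$. The equations are polynomial in the coefficients of $u$, so they hold for all $u\in\Qb_\ell[\Gamma]$. Suppose that $V_j(\chi)$ does not occur in $H'(\chi')$. By the density theorem there is a $u$ with $t_{j,u}(\chi)=1$ which kills $H'(\chi')$ and the trivial module. Then $c_{j,u}$ specializes to a power of $T$, and (\ref{eq}) fails. This proves the claim.

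Finitely many of the equations suffice. By Monsky's theorem each $\Sigma_j$ is a finite union of flats, and so is $\Sigma$. Let the $\Phi_i$ be the maximal flats contained in $\Sigma$. The group $G$ normalizes $\Gamma$ and fixes $\varepsilon$, so it preserves $\Sigma$ and permutes the $\Phi_i$. Hence each $U_i$ is stable under an open subgroup.

\medskip
Assume that $U_i$ projects onto $H^1(Y,\bQ_\ell)$. Then $\Phi_i$ projects onto $\cT_Y$, so it contains a point $(1,\chi')$. It is contained in some $\Sigma_j$, and we set $V=V_j(1)$. We have to show that $U_i$ meets both summands in $0$.

The flat through $(1,\chi')$ with direction $U_i\cap H^1(X,\bQ_\ell)$ lies in $\Sigma_j$. By Lemma \ref{key} for $(X^\sharp,X)$, this direction is zero.

Let $B\subset\cT_Y$ be the divisible subgroup with direction $U_i\cap H^1(Y,\bQ_\ell)$. For $\chi\in B$ we have $(\chi,\chi')\in\Sigma_j$, so $V_j(\chi)$ occurs in the fixed space $H'(\chi')$. Thus $t_{j,u}$ takes only finitely many values $a_1,\dots,a_n$ on $B$. Its restriction to $B$ is given by a power series $t$, and $\prod(t-a_k)=0$ by Monsky's theorem. A power series ring over a domain is a domain, so $t$ is constant. Therefore $u\mapsto t_{j,u}(1)$ is a nonzero matrix coefficient of both $V$ and $V_j(\chi)$, and these irreducible modules are isomorphic. So $V$ occurs in $H(\chi)\subset H^1(Y_2,\chi)$ for all $\chi\in B$. By Lemma \ref{key} for $(Y_2,Y)$, the direction of $B$ is zero.
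\end{proof}

\section{Dominant maps between curves}

In this section $X$ and $Y$ are complex curves of genus $\geq2$, and $f:\pi_1(X)\to\pi_1(Y)$ has finitely many obstructions up to isogeny. If $A_0$ is their product, this means that
\begin{equation}\label{hyp}
\text{$J(Y_N)$ is an isogeny factor of a power of $A_0\times J(X_N)$, for all $N\in\cN$.}
\end{equation}
For $M\in\cN$, the restriction $f^{-1}(M)\to M$ of $f$ induces a linear map
\[\varphi_M:H^1(Y_M,\bQ)\to H^1(X_M,\bQ).\]

\begin{proposition}\label{hodge}
For every $M\in\cN$, the map $\varphi_M$ is an injective morphism of Hodge structures.
\end{proposition}

\begin{proof}
We first assume that $X$, $Y$ and $A_0$ are defined over $\Qb$. Set $Q=\pi_1(Y)/M$ and $H=H^1(Y_M,\bQ_\ell)$. We write $\varphi$ both for $\varphi_M\otimes\bQ_\ell$ and for the pull-back of characters by $f$.

We apply Subsection \ref{common} to the curves $X_M$ and $Y_M$. This gives $p$, $\ell$, $Y_1$, and a character $\varepsilon$ of some order $d$. Let
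\[M_1=[M,M]M^p,\qquad N^\sharp=[M_1,M_1]M_1^d .\]
Then $N^\sharp\in\cN$, the index $[M:N^\sharp]$ is prime to $\ell$, and $N^\sharp\subset\pi_1(Y_2)$. We take $X^\sharp=X_{N^\sharp}$.

Let $\chi\in\cT_{Y_M}$, and let $N\in\cN$ be the intersection of $N^\sharp$ with the kernels of the $Q$-conjugates of $\chi$. Then $H(\chi)$ is a summand of $H^1(Y_N,\Qb_\ell)$. The covering $X_N\to X^\sharp$ is abelian, and $H^1(X_N,\Qb_\ell)$ is a sum of spaces $H'(\varphi(z\chi))$ with $z\in\bZ[Q]$. By (\ref{hyp}), $H(\chi)$ embeds in a finite sum of such spaces and of copies of $H^1(A_0,\Qb_\ell)$, compatibly with an open subgroup of $G$. By Lemma \ref{unip} the embedding commutes with $\Gamma$. Since $\Gamma$ acts trivially on $H^1(A_0,\Qb_\ell)$, we obtain
\begin{equation}\label{ins}
(\chi,\varphi(z\chi))\in\Sigma\qquad\text{for some }z\in\bZ[Q].
\end{equation}

Let $x\in H^1(Y_M,\bZ_\ell)$. We apply (\ref{ins}) to the characters $\ell^{-n}x$, and get elements $z_n$. After passing to a subsequence, the pairs $\ell^{-n}(x,\varphi(z_nx))$ lie in one flat $\Phi_i$ of Theorem \ref{rigid}, and $z_n$ converges to some $z\in\bZ_\ell[Q]$. There is a $c$ such that $\ell^c\Phi_i$ is the image of $U_i$. So $(x,\varphi(z_nx))$ lies in $U_i$ modulo $\ell^{n-c}$ times the integral cohomology. In the limit $(x,\varphi(zx))\in U_i$. Set $\cA=\bQ_\ell[Q]$. After scaling we have proved:
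\begin{equation}\label{lin}
\text{for every $x\in H$ there are $i$ and $z\in\cA$ with $(x,\varphi(zx))\in U_i$.}
\end{equation}

Call an index $i$ good if $U_i$ projects onto $H$ and $\psi_i(H)\subset\varphi(H)$. The vectors $x$ which satisfy (\ref{lin}) with an index that is not good lie in finitely many proper subspaces. So good indices exist. Since the $\psi_i$ are injective, it follows that $\varphi$ is injective. For $i$ good let $\theta_i=\varphi^{-1}\psi_i$, an automorphism of $H$. Then for general $x$ we have $\theta_ix\in\cA x$ for some good $i$.

By the Chevalley--Weil formula $H\cong\bQ_\ell^2\oplus\cA^{2g-2}$, where $g\geq2$ is the genus of $Y$. So a general vector of $H$ generates a free $\cA$-module of rank one, and a general pair generates a free module of rank two. On the Zariski open set where $\cA x$ is free of rank one, the condition $\theta_ix\in\cA x$ is closed. By irreducibility there is a single $\theta=\theta_i$ such that $\theta x=z(x)x$ for general $x$, with a unique $z(x)\in\cA$. For a general pair, the linearity of $\theta$ gives
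\[z(x_1)=z(x_1+x_2)=z(x_2).\]
Hence $\theta$ is given by an element of $\cA$, and it commutes with an open subgroup of $G$. The same is then true of $\varphi=\psi_i\theta^{-1}$. By Faltings' isogeny theorem \cite{Fa}, $\varphi$ comes from $\Hom(J(X_M),J(Y_M))\otimes\bQ_\ell$. Since $\varphi_M$ is rational, it comes from $\Hom(J(X_M),J(Y_M))\otimes\bQ$. This proves the proposition over $\Qb$.

\medskip
In general we spread out $A_0$ and the pointed curves $X$ and $Y$ over a smooth connected $\Qb$-variety $B$. The given varieties are the fibers at a point $b_0\in B(\bC)$ lying over the generic point. Over a contractible neighborhood $\Delta$ of $b_0$ the families are topologically trivial, so $f$ gives a homomorphism $f_b$ for each $b\in\Delta$.

Fix $N\in\cN$. There is a connected covering $B'\to B$ whose monodromy preserves $N$ and $f^{-1}(N)$. Then $Y_N$ and $X_N$ extend to families over $B'$, and we lift $\Delta$ to $B'(\bC)$. By (\ref{hyp}) there are homomorphisms
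\[J(Y_N)\to(A_0\times J(X_N))^n\to J(Y_N)\]
whose composition is multiplication by a nonzero integer. They are defined over a finite extension of the function field of $B'$, and they extend over the normalization of $B'$ in that field \cite[I, 2.7]{FC}. Hence every $f_b$ satisfies (\ref{hyp}).

By the first part, $\varphi_M$ is injective and is a morphism of Hodge structures at all the algebraic points of $\Delta$. These are dense, and the condition is closed, so it holds at $b_0$.
\end{proof}

We will use the following standard fact. Two nonconstant morphisms to a curve of genus $\geq2$ which agree on $H^1$ are equal. Indeed they differ by a translation of the Jacobian which preserves the curve, hence also the theta divisor, and such a translation is trivial.

\begin{theorem}\label{curves}
Up to conjugation, $f$ is induced by a nonconstant morphism $X\to Y$.
\end{theorem}

\begin{proof}
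Since $Y$ is aspherical, $f$ is induced by a $C^\infty$ map $F$. Let $M\in\cN$ be a proper subgroup, so that $Y_M$ has genus $\geq3$, and let $F_M:X_M\to Y_M$ be the lift of $F$. Every abelian covering of $Y_M$ is dominated by some $Y_N$ with $N\in\cN$. Pull-back to a covering is an injective morphism of Hodge structures. So Proposition \ref{hodge} shows that $F_M$ satisfies the assumption of Proposition \ref{stein}, and we get a nonconstant morphism $h_M:X_M\to Y_M$ with $h_M^*=\varphi_M$.

The group of $X_M\to X$ is identified by $f$ with a subgroup of $Q=\pi_1(Y)/M$, and $F_M$ is equivariant for it. By uniqueness $h_M$ is equivariant too. Therefore it descends to a morphism $h:X\to Y$, and $h_*$ and $f$ become conjugate after projection to $Q$. The map $h^*$ agrees with $F^*$ on $H^1(Y,\bQ)$, so $h$ does not depend on $M$.

Thus for every $\gamma\in\pi_1(X)$ the elements $f(\gamma)$ and $h_*(\gamma)$ are conjugate in all finite solvable quotients of $\pi_1(Y)$. By a theorem of Paris \cite{Pa}, two elements of a surface group which are conjugate in every finite quotient of $2$-power order are conjugate. So $f(\gamma)$ is conjugate to $h_*(\gamma)$ for every $\gamma$. Finally, two homomorphisms from a finitely generated group to a torsion free hyperbolic group which are conjugate element by element are conjugate \cite{BoVe}. Hence $f$ is conjugate to $h_*$.
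\end{proof}

\section{Higher dimension and isomorphisms}

\subsection{Varieties of any dimension}
We deduce Theorem \ref{intro1} from the case of curves by taking complete intersections.

\begin{theorem}\label{main}
Let $X$ be a smooth connected complex projective variety of positive dimension, let $Y$ be a curve of genus $\geq2$, and let $f:\pi_1(X)\to\pi_1(Y)$ be a homomorphism. The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item Up to conjugation, $f$ is induced by a dominant morphism $X\to Y$.
\item $J(Y_N)$ is an isogeny factor of $\Alb(X_N)$ for every $N\in\cN$.
\item Up to isogeny there are only finitely many obstructions for $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
A morphism as in (a) lifts to a dominant morphism $X_N\to Y_N$, which gives (b). Under (b) there are no obstructions, so (c) holds.

Assume (c). Replacing $X$ by $X\times\bP^1$ changes neither (a) nor (c), so we may suppose that $\dim X\geq2$. Let $C\subset X$ be a smooth complete intersection curve of high degree. It has genus $\geq2$, and $\pi_1(C)\to\pi_1(X)$ is surjective. Then $\pi_1(C_N)\to\pi_1(X_N)$ is surjective for all $N$, so $\Alb(X_N)$ is a quotient of $J(C_N)$. By Theorem \ref{curves}, the composition $\pi_1(C)\to\pi_1(Y)$ is induced by a nonconstant morphism $h_C$.

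Since $H^1(X,\bQ)$ injects into $H^1(C,\bQ)$, the map $H^1(Y,\bQ)\to H^1(X,\bQ)$ given by $f$ is a morphism of Hodge structures. So it is induced by a morphism $\alpha:X\to J(Y)$. Let $a:Y\to J(Y)$ be an Abel--Jacobi embedding. For every $C$ as above, $\alpha|_C$ and $a\circ h_C$ differ by a translation.

Any finite subset of $X$ lies on such a curve. Hence any finite number of the closed sets $a(Y)-\alpha(x)$, with $x\in X$, have a common point. By noetherianity all of them have a common point $c$. Then $h=a^{-1}\circ(\alpha+c)$ is a morphism $X\to Y$. Its restriction to $C$ agrees with $h_C$ on $H^1$, so it equals $h_C$. As $\pi_1(C)\to\pi_1(X)$ is surjective, $h$ induces $f$ up to conjugation.
\end{proof}

\begin{remark}
The assumption on the genus is needed. If $X=Y$ is an elliptic curve, all its coverings are isogenous to it, so every endomorphism of $\pi_1(Y)$ satisfies (b).
\end{remark}

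\begin{remark}
The proof uses that $f$ is a homomorphism of the topological fundamental groups, since the graph in Proposition \ref{stein} must be a compact cycle. It also uses reduction at two different primes. So it does not decide the question of \cite{SV} in its original setting, where the ground field is finite and no matching of the coverings is given.
\end{remark}

\subsection{Isomorphisms}
When $X$ is a curve and $f$ is bijective we obtain \cite[Conjecture 2.1]{Vo}, under a weaker hypothesis.

\begin{theorem}\label{isom}
Let $X$ and $Y$ be complex curves of genus $\geq2$, and let $f:\pi_1(X)\to\pi_1(Y)$ be an isomorphism. If $J(X_N)$ is isogenous to $J(Y_N)$ for all $N\in\cN$, then up to conjugation $f$ is induced by an isomorphism $X\to Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $f$ is induced by a nonconstant morphism. The two curves have the same genus, which is at least $2$, so this morphism has degree one by the Hurwitz formula.
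\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V. Arul, J. Booher, S. Groen, E. Howe, W. Li, V. Matei, R. Pries and C. Springer, \emph{Doubly isogenous genus-2 curves with $D_4$-action}, Math. Comp. 93 (2024), 347--381.

\bibitem{BKT} F. Bogomolov, M. Korotiaev and Y. Tschinkel, \emph{A Torelli theorem for curves over finite fields}, Pure Appl. Math. Q. 6 (2010), 245--294.

\bibitem{BoVe} O. Bogopolski and E. Ventura, \emph{On endomorphisms of torsion-free hyperbolic groups}, Internat. J. Algebra Comput. 21 (2011), 1415--1446.

\bibitem{BV} J. Booher and J. F. Voloch, \emph{Recovering algebraic curves from $L$-functions of Hilbert class fields}, Res. Number Theory 6 (2020); arXiv:2003.10597.

\bibitem{Box} J. Boxall, \emph{Autour d'un probl\`eme de Coleman}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 1063--1066.

\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

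\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Ih} Y. Ihara, \emph{On Galois representations arising from towers of coverings of $\bP^1\setminus\{0,1,\infty\}$}, Invent. Math. 86 (1986), 427--459.

\bibitem{LL} Q. Liu and D. Lorenzini, \emph{Models of curves and finite covers}, Compositio Math. 118 (1999), 61--102.

\bibitem{MNP} V. Marcucci, J. C. Naranjo and G. P. Pirola, \emph{Isogenies of Jacobians}, Algebr. Geom. 3 (2016), 424--440.

\bibitem{Moc} S. Mochizuki, \emph{The local pro-$p$ anabelian geometry of curves}, Invent. Math. 138 (1999), 319--423.

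\bibitem{Mon} P. Monsky, \emph{On $p$-adic power series}, Math. Ann. 255 (1981), 217--227.

\bibitem{PP} G. Pareschi and M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003), 285--302.

\bibitem{Pa} L. Paris, \emph{Residual $p$ properties of mapping class groups and surface groups}, Trans. Amer. Math. Soc. 361 (2009), 2487--2507.

\bibitem{R1} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

\bibitem{R2} M. Raynaud, \emph{$p$-groupes et r\'eduction semi-stable des courbes}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 179--197.

\bibitem{Sen} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. 97 (1973), 160--170.

\bibitem{SV} A. V. Sutherland and J. F. Voloch, \emph{Maps between curves and arithmetic obstructions}, Contemp. Math. 722 (2019), 167--175; arXiv:1709.05734.

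\bibitem{Tam} A. Tamagawa, \emph{Resolution of nonsingularities of families of curves}, Publ. Res. Inst. Math. Sci. 40 (2004), 1291--1336.

\bibitem{Tate} J. Tate, \emph{$p$-divisible groups}, Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{Vo} J. F. Voloch, \emph{Recovering curves from isogeny classes of Prym varieties}, arXiv:2609.32065.

\bibitem{W} Q. Wang, \emph{A note on Hodge theoretic anabelian geometry}, arXiv:2603.05968.

\end{thebibliography}

\end{document}
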